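\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exmp}[equation]{Example}

\begin{document}

\title[Optimal conditions for conditional full support]{Optimal conditions for the conditional full support of stochastic integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the moment conditions on the volatility of an It\^o process that, together with an exponential moment condition on the drift, imply conditional full support (CFS). In particular, $\int h\,\ud t+\int k\,\ud W$ has CFS if $\int k^2$ and $\int k^{-2}$ have all exponential moments and $\E[\exp(c\int h^2k^{-2})]<\infty$ for some $c>1/2$. For $c=1/2$ the threshold for the volatility is doubly exponential, and for $c<1/2$ no condition on the volatility suffices. This answers a question of Pakkanen, who assumed $c=2$ and a uniform bound on $\int k^2$. We obtain the characterization in every dimension. We also determine the continuous deterministic integrands that preserve CFS for every continuous semimartingale integrator.
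\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries}
This paper determines how much integrability the coefficients of a stochastic integral need in order to guarantee \emph{conditional full support}, a notion due to Guasoni, R\'asonyi, and Schachermayer \cite{GRS}. We start with its definition.

Fix $T\in(0,\infty)$ and a probability space $(\Omega,\F,\PP)$ with a filtration $\mathbb{F}=(\F_t)_{t\in[0,T]}$ that satisfies the usual conditions. We allow $\F_0$ to be nontrivial. Let $C_0([s,T])$ be the space of continuous functions $f:[s,T]\to\R^d$ with $f(s)=0$, under the uniform norm. A continuous adapted process $X$ in $\R^d$ has conditional full support (CFS) if, for each $s\in[0,T)$,
\[
\mathrm{supp}\,\mathrm{Law}\big[(X_u-X_s)_{u\in[s,T]}\,\big|\,\F_s\big]=C_0([s,T])\quad\text{a.s.}
\]
Thus, whatever has happened up to time $s$, every tube around a continuous path from $X_s$ keeps a positive probability.

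\subsection{Main results of the paper}
Consider a process in $\R^d$ of the form
\begin{equation}\label{ito}
Z_t=Z_0+\int_0^t h_u\,\ud u+\int_0^t k_u\,\ud W_u,\quad t\in[0,T],
\end{equation}
where $Z_0$ is $\F_0$-measurable, $W$ is an $\mathbb{F}$-Brownian motion of any finite dimension, and $h$, $k$ are progressive. Put $a:=kk^\top$ and $\theta:=k^\top a^{-1}h$, so that $h=k\theta$. We call $Z$ a \emph{nondegenerate It\^o process} if $a$ is invertible $\ud t\otimes\PP$-a.e.\ and
\[
U:=\int_0^T\|a_t\|^2\|a_t^{-1}\|\,\ud t,\qquad
V:=\int_0^T\|a_t^{-1}\|\,\ud t,\qquad
K:=\int_0^T|\theta_t|^2\,\ud t
\]
are a.s.\ finite. For scalar $k$ these are $\int k^2$, $\int k^{-2}$, and $\int h^2k^{-2}$.

Pakkanen \cite[Theorem 3.12]{Pak} proved that a scalar $Z$ has CFS if
\begin{equation}\label{pak}
U\le\text{const}\ \text{ a.s.},\qquad \E[e^{\lambda V}]<\infty\ \text{ for all }\lambda>0,\qquad \E[e^{2K}]<\infty.
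\end{equation}
He asked whether the uniform bound on $U$ can be relaxed, and suggested that the other two conditions are close to optimal \cite[Remark 3.15]{Pak}. We settle both points by classifying all conditions of the form
\begin{equation}\label{moments}
\E[e^{\varphi(U)}]<\infty,\qquad \E[e^{\psi(V)}]<\infty,\qquad \E[e^{cK}]<\infty,
\end{equation}
where $c>0$ and $\varphi,\psi:[0,\infty)\to[1,\infty)$ are arbitrary nondecreasing functions. Call such a function $\varphi$ \emph{$c$-admissible} if
\[
c>\frac12\ \text{ and }\ \limsup_{x\to\infty}\frac{\varphi(x)}{x}=\infty,
\qquad\text{or}\qquad
c=\frac12\ \text{ and }\ \limsup_{x\to\infty}\frac{\log\varphi(x)}{x}=\infty.
\]
No function is $c$-admissible when $c<1/2$. Our main result, Theorem \ref{main}, states that \eqref{moments} implies CFS \emph{if and only if}
\begin{itemize}
\item $\varphi$ and $\psi$ are both $c$-admissible, when $d=1$;
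\item $\varphi\wedge\psi$ is $c$-admissible, when $d\ge2$.
\end{itemize}

Sufficiency comes from two criteria that involve only conditional tails over short time intervals (Theorems \ref{scalar} and \ref{multi}). The first of them applies to any real continuous local martingale, so it allows $k$ to vanish. It contains, and sharpens to an equivalence, the result on integrands independent of $W$ in \cite[Theorem 3.1]{Pak}.

A further question raised in \cite[Section 3.3]{Pak} is whether $W$ can be replaced by an arbitrary process with CFS. The answer is negative, even for continuous deterministic integrands with values in $[1,2]$. Theorem \ref{general} identifies the continuous deterministic integrands for which this is possible with all semimartingale integrators.

\subsection{Motivation}
A continuous price process with CFS admits consistent price systems for arbitrarily small proportional transaction costs, and the face-lifting formula for superreplication prices applies to it \cite{GRS}. When the volatility is driven by the same noise as the price, it may react to the price and keep it out of part of the path space. Our results describe the tail behaviour that excludes this, whatever the form of the dependence.

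\subsection{Previous results}
The closest results are those of \cite{Pak}, quoted above, and of Herczegh, Prokaj, and R\'asonyi \cite{HPR}, who proved CFS in $\R^d$ when $h$, $a$, and $a^{-1}$ are bounded. Both continue the work of Stroock and Varadhan \cite{SV} on supports of diffusions. Bayraktar and Sayit \cite{BS} proved the weaker property of stickiness for continuous local martingales with bounded quadratic variation. Quantitative tube estimates for It\^o processes under an ellipticity assumption are given in \cite{BFM}. For Gaussian processes, see \cite{Che,GSZ,GRS}.

Like \cite{Pak,SV}, we use time changes and Girsanov's theorem. The additional step is to bound from below the probability of following a tube until a suitable clock reaches a given level, and to compare this bound with the tail of the clock. The test function in the proof of Theorem \ref{multi} is a standard barrier from the theory of nondivergence equations (see e.g.\ \cite{Kry}). Example \ref{large} adapts an example from \cite{BS}. Example \ref{planar} uses the fact that tangential motion drives a planar martingale outwards, which is central to the work of Larsson and Ruf \cite{LR}.

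\subsection{Outline of the paper}
Section \ref{basic} collects lemmas on CFS and on tails. Section \ref{integrals} contains the theorems and the counterexamples. Section \ref{applications} applies the results to sub-Gaussian coefficients and to stochastic volatility.

\subsection{Notations and conventions}
We write $\PP_s:=\PP[\,\cdot\,|\F_s]$ and $\N:=\{0,1,\dots\}$. Matrices carry the operator norm, and $\mathscr{E}$ is the stochastic exponential. We set $1/0=\infty$, $\log0=-\infty$, and $\inf\varnothing=\infty$. The letter $C$ denotes finite positive constants that may change between occurrences. A process is \emph{$\F_0$-measurable} if it is $\mathscr{B}([0,T])\otimes\F_0$-measurable. Standard facts of stochastic calculus can be found in \cite{RY}. Statements of \cite{Pak} are numbered as in its arXiv version.

\section{Basic results on conditional full support and tails}\label{basic}

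By \cite[Lemma 2.3]{Pak}, whose proof uses only the separability of $C_0([s,T])$ and so works in $\R^d$, a continuous adapted process $X$ has CFS if and only if
\begin{equation}\label{ball}
\PP_s\Big[\sup_{u\in[s,T]}|X_u-X_s-f(u)|<\eps\Big]>0\quad\text{a.s.}
\end{equation}
for all $s\in[0,T)$, $f\in C_0([s,T])$, and $\eps>0$. By density it suffices to consider continuously differentiable $f$. Since a conditional law with full support charges every ball, CFS also gives \eqref{ball} for random, $\F_s$-measurable $f$ and $\eps$.

Condition \eqref{ball} says that the event in brackets meets each non-null $G\in\F_s$ in a non-null set. Hence CFS is preserved under equivalent changes of measure, under restriction to subintervals, and under passage to a smaller filtration to which $X$ is adapted. It also implies that the law of $X-X_0$ has full support.

We first show that CFS survives a large class of adapted perturbations. Call a continuous adapted process $H$ \emph{tame} if there are $\F_0$-measurable random variables $w_n\to0$ a.s.\ such that $|H_u-H_v|\le w_n$ whenever $|u-v|\le1/n$. Continuous $\F_0$-measurable processes are tame, and so are time integrals of bounded progressive processes.

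\begin{lem}[Perturbation]\label{perturb}
If $X$ has CFS and $H$ is tame, then $X+H$ has CFS.
\end{lem}

\begin{proof}
Fix $s$, $f$, $\eps$, and a non-null $G\in\F_s$. Choose $n$ such that $G_0:=G\cap\{w_n<\eps\}$ is non-null. Choose $s=t_0<\dots<t_N=T$ with mesh at most $1/n$ such that $f$ oscillates by less than $\eps$ on each $[t_i,t_{i+1}]$. Put $D_u:=(X+H)_u-(X+H)_s-f(u)$ and
\[
G_{i+1}:=G_i\cap\Big\{\sup_{u\in[t_i,t_{i+1}]}\Big|X_u-X_{t_i}+\frac{u-t_i}{t_{i+1}-t_i}D_{t_i}\Big|<\eps\Big\}\in\F_{t_{i+1}}.
\]
By \eqref{ball} with a random path and induction, $G_N$ is non-null. On $G_N$,
\[
|D_u|<\frac{t_{i+1}-u}{t_{i+1}-t_i}|D_{t_i}|+3\eps,\quad u\in[t_i,t_{i+1}].
\]
So $|D_{t_i}|<3\eps$ for all $i$, and $|D|<6\eps$ throughout $[s,T]$.
\end{proof}

For a random variable $\xi$ in $[0,\infty]$ we define the tail rates
\[
r(\xi):=\limsup_{n\to\infty}\frac{-\log\PP[\xi>n]}{n},\qquad
r_s(\xi):=\limsup_{n\to\infty}\frac{-\log\PP_s[\xi>n]}{n},
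\]
where $n$ runs through the integers. By monotonicity of tails, $r(\xi)$ is unchanged if $n$ runs through the reals. So $r(\xi/b)=b\,r(\xi)$ for $b>0$. Also, $\E[e^{\lambda\xi}]<\infty$ implies $r(\xi)\ge\lambda$. We use the rates through the implication
\begin{equation}\label{use}
r_s(\xi)>\lambda\quad\Longrightarrow\quad\inf_{n\ge1}e^{\lambda n}\,\PP_s[\xi>n]=0.
\end{equation}

\begin{lem}[Conditioning]\label{conditioning}
For every $s$ we have $r_s(\xi)\ge r(\xi)$ a.s.
\end{lem}

\begin{proof}
Let $\lambda<\lambda'<r(\xi)$. For infinitely many $n$ we have $\PP[\xi>n]\le e^{-\lambda'n}$. For these $n$, Markov's inequality gives $\PP\big[\PP_s[\xi>n]>e^{-\lambda n}\big]\le e^{-(\lambda'-\lambda)n}$. The Borel--Cantelli lemma yields $r_s(\xi)\ge\lambda$ a.s.
\end{proof}

The next lemma explains the two cases in the definition of admissibility.

\begin{lem}[Change of measure]\label{measure}
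Let $L$ be a continuous local martingale with $L_0=0$ and $\E[e^{c\langle L\rangle_T}]<\infty$. Let $\xi\ge0$ be a finite random variable such that $\E[e^{\varphi(\xi)}]<\infty$ for some $c$-admissible $\varphi$. Then $\QQ:=\mathscr{E}(-L)_T\cdot\PP$ is a probability measure equivalent to $\PP$, under which $r(\xi)=\infty$.
\end{lem}

\begin{proof}
Admissibility forces $c\ge1/2$, so the first claim is Novikov's criterion. For $y>0$ let $\sigma:=\inf\{t:\langle L\rangle_t>y\}\wedge T$, so that $\{\sigma<T\}=\{\langle L\rangle_T>y\}$. The identity $\mathscr{E}(-L)^p=\mathscr{E}(-pL)e^{p(p-1)\langle L\rangle/2}$ gives
\begin{equation}\label{Lp}
\|\mathscr{E}(-L)_\sigma\|_{L^p(\PP)}\le e^{(p-1)y/2},\quad p>1.
\end{equation}
By the Cauchy--Schwarz inequality,
\[
\QQ[\xi>x,\ \langle L\rangle_T\le y]\le e^{y/2}\,\PP[\xi>x]^{1/2}\le Ce^{y/2-\varphi(x)/2}.
\]
With $y=\varphi(x)/2$ we obtain
\begin{equation}\label{transfer}
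\QQ[\xi>x]\le\QQ[\langle L\rangle_T>\varphi(x)/2]+Ce^{-\varphi(x)/4}.
\end{equation}

Suppose that $c>1/2$, and fix $p\in(1,2c)$. By \eqref{Lp} and H\"older's inequality,
\[
\QQ[\langle L\rangle_T>y]=\E[\mathscr{E}(-L)_\sigma\mathbf{1}_{\{\sigma<T\}}]
\le e^{(p-1)y/2}(Ce^{-cy})^{(p-1)/p}\le Ce^{-\alpha y},
\]
where $\alpha:=(p-1)(c/p-1/2)>0$. Thus \eqref{transfer} gives $\QQ[\xi>x]\le Ce^{-\alpha'\varphi(x)}$ with $\alpha'>0$, which proves the claim.

Suppose that $c=1/2$. The process $N:=L+\langle L\rangle$ is a $\QQ$-local martingale with bracket $\langle L\rangle$. For every stopping time $\tau\le T$,
\[
\E^{\QQ}[e^{N_\tau}]=\E[\mathscr{E}(-L)_\tau e^{N_\tau}]=\E[e^{\langle L\rangle_\tau/2}]\le C.
\]
Hence $\QQ[\sup N\ge b]\le Ce^{-b}$ for $b>0$. If $\sup N<b$ and $\langle L\rangle_T>y$, then the Dambis--Dubins--Schwarz Brownian motion of $N$ stays below $b$ on $[0,y]$. This has probability at most $b/\sqrt y$. Taking $b=y^{1/4}$, we get $\QQ[\langle L\rangle_T>y]\le Cy^{-1/4}$. Now \eqref{transfer} gives $\QQ[\xi>x]\le C\varphi(x)^{-1/4}$, which again proves the claim.
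\end{proof}

The moments in our counterexamples come from a standard Lyapunov argument.

\begin{lem}[Lyapunov function]\label{lyap}
Let $\tau_n\uparrow\tau\le T$ be stopping times. Suppose that, on each $[0,\tau_n]$, $y$ is a positive It\^o process with $y_0=1$, and $g\ge0$ is progressive and pathwise integrable. Let $q>0$ and $F:=1+y^{-q}$, and denote the drift coefficient of $F$ by $\LL F$. If $\LL F+gF\le CF$, then $y$ is a.s.\ bounded away from zero on $[0,\tau)$, and $\E[\exp(\int_0^\tau g_t\,\ud t)]<\infty$.
\end{lem}

\begin{proof}
The process $F_t\exp(\int_0^tg_u\,\ud u-Ct)$, stopped at $\tau_n$, is a nonnegative supermartingale starting from $2$. The maximal inequality gives the first claim. Since $F\ge1$, monotone convergence gives the second.
\end{proof}

We apply this to equations whose coefficients are locally Lipschitz in $y>0$ and bounded when $y$ is bounded away from zero. Taking for $\tau$ the lifetime, truncated at the time horizon, we then also see that a positive strong solution exists up to the horizon.

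\section{Conditional full support for stochastic integrals}\label{integrals}

\subsection{Scalar local martingales and independent integrands}

In one dimension, it is enough that the increments of the quadratic variation are rarely very large and rarely very small.

\begin{thm}[Scalar criterion]\label{scalar}
Let $M$ be a real continuous local martingale and $A:=\langle M\rangle$. Suppose that for every $\lambda>0$ there is $\eta>0$ such that
\begin{equation}\label{rates}
r_s(A_t-A_s)>\lambda\quad\text{and}\quad r_s\Big(\frac1{A_t-A_s}\Big)>\lambda(t-s)^2\quad\text{a.s.}
\end{equation}
whenever $0\le s<t\le T$ and $t-s\le\eta$. Then $H+M$ has CFS for every tame $H$.
\end{thm}

\begin{rem}
Examples \ref{large} and \ref{small} below show that neither inequality in \eqref{rates} can be restricted to a single value of $\lambda$, however large.
\end{rem}

The proof needs two classical estimates.

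\begin{lem}[Brownian tubes]\label{tubes}
Let $B$ be a real Brownian motion. For $x\in\R$, $\delta>0$, $n,j\ge1$, and $|z|<\eps$,
\begin{align*}
\PP\Big[\sup_{v\le1/n}|B_v-nvx|<\delta\Big]&\ge p_\delta\,e^{-nx^2/2},\qquad p_\delta:=\PP\Big[\sup_{v\le1}|B_v|<\delta\Big]>0,\\
\PP\Big[\sup_{v\le j}|z+B_v|<\eps\Big]&\ge\cos\Big(\frac{\pi z}{2\eps}\Big)e^{-\pi^2j/(8\eps^2)}.
\end{align*}
\end{lem}

\begin{proof}
By the Cameron--Martin formula and symmetry, the first probability equals
\[
e^{-nx^2/2}\,\E\big[\cosh(nxB_{1/n})\mathbf{1}_{\{\sup_{v\le1/n}|B_v|<\delta\}}\big].
\]
For the second bound, stop the martingale $\cos(\pi(z+B_v)/(2\eps))e^{\pi^2v/(8\eps^2)}$ at the minimum of $j$ and the exit time of $z+B$ from $(-\eps,\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{scalar}]
By Lemma \ref{perturb} we may take $H=0$. Fix $s_0<T$, a continuously differentiable $f\in C_0([s_0,T])$, and $\eps>0$. Put $D_u:=M_u-M_{s_0}-f(u)$ and
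\[
\lambda:=\frac{\pi^2}{8\eps^2}+\frac{\|f'\|_\infty^2}{2}.
\]
Choose $\eta$ as in the hypothesis, so small that $\eta\|f'\|_\infty\le\eps$. We claim that, for $s_0\le s<t\le T$ with $t-s\le\eta$,
\begin{equation}\label{onestep}
\PP_s\Big[|D_t|<\eps,\ \sup_{u\in[s,t]}|D_u|<3\eps\Big]>0\quad\text{a.s.\ on }\{|D_s|<\eps\}.
\end{equation}
Iterating this along a partition of $[s_0,T]$ gives \eqref{ball} with radius $3\eps$, and hence the theorem. To prove \eqref{onestep}, it suffices to work on $\{|D_s|<\eps-2\delta\}$ for an arbitrary fixed $\delta\in(0,\eps/2)$.

Put $x:=f(t)-f(s)$ and $\alpha:=A_t-A_s$. Continue $M$ beyond $T$ by an independent Brownian motion on an extension of the space. The Dambis--Dubins--Schwarz theorem provides a filtration $(\mathscr{G}_v)_{v\ge0}$ with $\F_s\subset\mathscr{G}_0$ and a $(\mathscr{G}_v)$-Brownian motion $B$ such that $M_u-M_s=B_{A_u-A_s}$ for $u\ge s$. Moreover, $\alpha$ is a $(\mathscr{G}_v)$-stopping time.

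\emph{Step 1: Moving.} Let
\[
E_n:=\Big\{\sup_{v\le1/n}|B_v-nvx|<\delta\Big\}\cap\{\alpha\ge1/n\}\in\mathscr{G}_{1/n}.
\]
By Lemma \ref{tubes},
\[
\PP_s[E_n]\ge p_\delta\,e^{-nx^2/2}-\PP_s[1/\alpha>n].
\]
Since $x^2/2\le\lambda(t-s)^2$, it follows from \eqref{rates} and \eqref{use} that, almost surely, $\PP_s[E_n]>0$ for some $n$.

\emph{Step 2: Staying.} Let
\[
E_{n,j}:=E_n\cap\big\{|D_s+B_v-x|<\eps\text{ for all }v\in[1/n,1/n+j]\big\}.
\]
On $E_n$ we have $|D_s+B_{1/n}-x|<\eps-\delta$. Conditioning on $\mathscr{G}_{1/n}$ and using Lemma \ref{tubes}, we get
\[
\PP_s[E_{n,j}\cap\{\alpha\le j\}]\ge\PP_s[E_n]\cos\Big(\frac{\pi(\eps-\delta)}{2\eps}\Big)e^{-\lambda j}-\PP_s[\alpha>j].
\]
By Step 1, \eqref{rates}, and \eqref{use}, almost surely the right-hand side is positive for some pair $(n,j)$.

On $E_{n,j}\cap\{\alpha\le j\}$ we have $\alpha\ge1/n$ and $|D_s+B_v-(nv\wedge1)x|<\eps$ for all $v\le\alpha$. Therefore $|D_t|=|D_s+B_\alpha-x|<\eps$, and $|D_u|<\eps+|x|+|f(u)-f(s)|\le3\eps$ for $u\in[s,t]$. This proves \eqref{onestep}.
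\end{proof}

\begin{cor}[Independent integrands]\label{indep}
Let $H$ and $k$ be real $\F_0$-measurable processes, with $H$ continuous and $\int_0^Tk_u^2\,\ud u<\infty$ a.s. Then $H+\int_0^\cdot k_u\,\ud W_u$ has CFS if and only if
\begin{equation}\label{nonzero}
\int_s^tk_u^2\,\ud u>0\quad\text{a.s., for all }0\le s<t\le T.
\end{equation}
\end{cor}

\begin{proof}
Under \eqref{nonzero}, both rates in \eqref{rates} are infinite. If \eqref{nonzero} fails for some $s<t$, then on a non-null event in $\F_0$ the increments of the process over $[s,t]$ are those of $H$, which are known at time $s$.
\end{proof}

If $(H,k)$ is independent of $W$, the corollary applies in the filtration of $W$ enlarged initially by $(H,k)$. Its ``if'' part then passes to the natural filtration of the process. In \cite[Theorem 3.1]{Pak}, $k$ is required to be nonzero almost everywhere.

\subsection{Progressive integrands in any dimension}

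A single time change is no longer available when $d\ge2$, so we use a submartingale instead. For a nondegenerate It\^o process, put
\begin{equation}\label{gamma}
\gamma_t:=(1+\|a_t\|^2)\|a_t^{-1}\|+|\theta_t|^2.
\end{equation}

\begin{thm}[Multidimensional criterion]\label{multi}
Let $Z$ be a nondegenerate It\^o process in $\R^d$. Suppose that for every $\lambda>0$ there is $\eta>0$ such that $r_s(\int_s^t\gamma_u\,\ud u)>\lambda$ a.s.\ whenever $0\le s<t\le T$ and $t-s\le\eta$. Then $H+Z$ has CFS for every tame $H$.
\end{thm}

\begin{proof}
Again we take $H=0$, and fix $s_0$, a continuously differentiable $f\in C_0([s_0,T])$, and $\eps>0$. For $u\ge s_0$ put
\[
D_u:=Z_u-Z_{s_0}-f(u),\qquad\rho_u:=\eps^2-|D_u|^2,\qquad\zeta_u:=k_u^\top D_u.
\]
Let $\tau:=\inf\{u\in[s_0,T]:\rho_u=0\}$.

\emph{Step 1: A differential inequality.} By It\^o's formula, the drift coefficient of $\rho^2$ is
\[
\beta:=4|\zeta|^2-4\rho\,\zeta\cdot\theta-2\rho\,(\operatorname{tr}a-2D\cdot f').
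\]
Let $C_1:=d+2\eps\|f'\|_\infty$, $b:=C_1(1+\|a\|)$, and $\mu:=1/\|a^{-1}\|$. Before $\tau$ we have $\operatorname{tr}a-2D\cdot f'\le b$. Since $2|\zeta-\rho\theta|^2\ge0$ and $|\zeta|^2\ge\mu|D|^2$,
\[
\beta\ge-2\rho^2|\theta|^2+\big(2\mu|D|^2-2\rho b\big).
\]
If $|D|^2\ge\eps^2/2$, the term in parentheses is at least $\mu\eps^2-2\rho b\ge-\rho^2b^2/(\mu\eps^2)$. Otherwise $\rho>\eps^2/2$, and it is at least $-4\rho^2b/\eps^2$. Now $b^2/\mu\le2C_1^2\gamma$. Also $b\le2C_1\gamma$, because $\gamma\ge\|a\|+\|a\|^{-1}$. Hence, before $\tau$,
\begin{equation}\label{drift}
\beta\ge-\lambda\gamma\rho^2,\qquad\text{where }\lambda:=2+(2C_1^2+8C_1)\eps^{-2}.
\end{equation}

\emph{Step 2: Comparison with the tail.} Choose $\eta$ for this $\lambda$, and let $s_0\le s<t\le T$ with $t-s\le\eta$. We work on $\{\tau>s\}$, where $\rho_s>0$. Put
\[
\sigma_n:=\inf\Big\{u\ge s:\int_s^u\gamma_v\,\ud v>n\Big\}\wedge t.
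\]
By \eqref{drift}, the process $\rho_u^2\exp(\lambda\int_s^u\gamma_v\,\ud v)$, $u\ge s$, stopped at $\sigma_n\wedge\tau$, is a local submartingale. It takes values in $[0,\eps^4e^{\lambda n}]$, so it is a submartingale, and it ends at zero if $\tau\le\sigma_n$. Thus $\rho_s^2\le\eps^4e^{\lambda n}\,\PP_s[\tau>\sigma_n]$, and
\[
\PP_s[\tau>t]\ge\eps^{-4}\rho_s^2\,e^{-\lambda n}-\PP_s\Big[\int_s^t\gamma_u\,\ud u>n\Big]\quad\text{for all }n.
\]
By \eqref{use}, $\PP_s[\tau>t]>0$ a.s.\ on $\{\tau>s\}$. Iterating along a partition gives $\PP_{s_0}[\tau>T]>0$ a.s., which is \eqref{ball}.
\end{proof}

\subsection{Optimal moment conditions}

We precede the main theorem with four examples. Each is a nondegenerate It\^o process in the augmented filtration of a $d$-dimensional Brownian motion $W$. In each of them the law of $Z-Z_0$ lacks full support, so CFS fails for every filtration.

\begin{exmp}[Large volatility]\label{large}
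Let $d=1$ and $\lambda>0$, and choose $\eps>0$ with $\pi^2/(8\eps^2)>\lambda$. Let $\tau$ be the exit time of $\int_0^\cdot\sqrt{T/(T-u)}\,\ud W_u$ from $(-\eps,\eps)$. The bracket of this integral tends to infinity at $T$, so $\tau<T$ a.s. Put $k_t:=\sqrt{T/(T-t)}$ for $t\le\tau$, $k_t:=1$ for $t>\tau$, and $Z:=\int_0^\cdot k_u\,\ud W_u$. Then $\sup|Z|\ge\eps$ a.s. Moreover, $U\le\langle Z\rangle_\tau+T$, and $\langle Z\rangle_\tau$ has the law of the exit time of Brownian motion from $(-\eps,\eps)$. Since also $k\ge1$, we have
\[
\E[e^{\lambda U}]<\infty,\qquad V\le T,\qquad K=0.
\]
\end{exmp}

\begin{exmp}[Small volatility]\label{small}
Let $d=1$ and $\lambda>0$, and consider
\[
\ud y_t=(1+2\lambda)\,\ud t+k_t\,\ud W_t,\qquad k_t:=\sqrt{y_t/(1+y_t)},\qquad y_0=1.
\]
For $F:=1+1/y=k^{-2}$ we have $\LL F=k^2y^{-3}-(1+2\lambda)y^{-2}\le-2\lambda y^{-2}$. Since $F^2\le2+2y^{-2}$, this gives $\LL F+\lambda k^{-2}F\le2\lambda F$. By Lemma \ref{lyap}, $y$ stays positive, and $Z:=\int_0^\cdot k_u\,\ud W_u$ satisfies
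\[
U\le T,\qquad\E[e^{\lambda V}]<\infty,\qquad K=0.
\]
But $Z_t=y_t-1-(1+2\lambda)t$ is bounded from below by a constant. Note also that $1/\int_s^tk_u^2\,\ud u\le V/(t-s)^2$ by the Cauchy--Schwarz inequality. So the second rate in \eqref{rates} is at least $\lambda(t-s)^2$.
\end{exmp}

\begin{exmp}[Strong drift]\label{bessel}
Let $d\ge1$ and $c<1/2$. Choose $q>0$ so large that $b:=q+1/2$ satisfies $cb^2<q^2/2$. Consider the Bessel process $\ud y_t=(b/y_t)\,\ud t+\ud W^1_t$, $y_0=1$. For $F:=1+y^{-q}$, the expression
\[
\LL F+cb^2y^{-2}F=cb^2y^{-2}-(q^2/2-cb^2)\,y^{-q-2}
\]
is bounded from above. By Lemma \ref{lyap}, $Z:=(y,W^2,\dots,W^d)$ has a positive first coordinate and satisfies
\[
U=V=T,\qquad\E[e^{cK}]<\infty.
\]
\end{exmp}

In two or more dimensions, large and small volatility can take turns in keeping a process away from the same obstacle.

\begin{exmp}[Alternating volatility]\label{planar}
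Let $d\ge2$, $J\subset\N$, and $\delta\in(0,T]$. Let $B$ be a $d$-dimensional Brownian motion. On the time interval $[0,1]$ consider
\[
\ud y_t=\Big(2+\frac{\Lambda_t}{2R_t}\Big)\ud t+\sqrt{\mu_t}\,\ud B^1_t,\qquad y_0=1,
\]
where $R_t:=y_t+3-2t$, $g_t:=(1+\Lambda_t^2)/\mu_t$, $\Gamma_t:=\int_0^tg_u\,\ud u$, and
\[
(\mu_t,\Lambda_t):=
\begin{cases}
\big(1,\ 4R_t/y_t\big)&\text{if }\lfloor\Gamma_t\rfloor\in J\quad\text{(first regime)},\\[2pt]
\big(\frac{y_t}{1+y_t},\ \frac{y_t}{1+y_t}\big)&\text{if }\lfloor\Gamma_t\rfloor\notin J\quad\text{(second regime)}.
\end{cases}
\]
The equation is solved successively between the times at which $\Gamma$ reaches an integer. For $F:=1+1/y$ we have $\LL F=\mu y^{-3}-(2+\Lambda/(2R))y^{-2}$. In the first regime,
\[
\LL F\le-y^{-2}F,\qquad\Lambda\le12F,\qquad g\le145F^2\le290(1+y^{-2}).
\]
In the second regime, $\LL F\le-y^{-2}$ and $gF\le2F^2\le4(1+y^{-2})$. So $\LL F+gF/300\le F$ in both. By Lemma \ref{lyap}, $y$ stays away from zero and there are only finitely many changes of regime. Hence the solution exists on $[0,1]$, and
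\begin{equation}\label{Gam}
\E[e^{\Gamma_1/300}]<\infty\quad\text{for every choice of }J.
\end{equation}

Let $\vartheta:=\int_0^\cdot\sqrt{\Lambda_u}\,R_u^{-1}\,\ud B^2_u$. Define $X$ on $[0,1]$ by $X^1+iX^2:=Re^{i\vartheta}$ and $X^l:=\int_0^\cdot\sqrt{\mu_u}\,\ud B_u^l$ for $l\ge3$. Since $\ud R=\sqrt\mu\,\ud B^1+\Lambda/(2R)\,\ud t$, the drift terms in It\^o's formula cancel:
\[
\ud(X^1+iX^2)=e^{i\vartheta}\big(\sqrt\mu\,\ud B^1+i\sqrt\Lambda\,\ud B^2\big).
\]
Thus $X$ is a local martingale whose diffusion matrix has smallest eigenvalue $\mu$ and largest eigenvalue $\Lambda$. Also $|X|\ge R>1$ on $[0,1]$.

Continue $X$ by $\ud X=\ud B$ after time $1$. For $t\in[0,T]$ put $Z_t:=\sqrt\delta\,X_{t/\delta}$ and $W_t:=\sqrt\delta\,B_{t/\delta}$. Then $Z_0$ is deterministic, $|Z_\delta|>\sqrt\delta$ a.s., and $K=0$. In the original time scale, the integrand of $U$ is at most $g$ in the first regime and at most $1$ at all other times. The same holds for $V$ and the second regime. With $x_j:=T+\delta(j+1)$, it follows that
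\begin{equation}\label{UV}
\begin{split}
U&\le\max\big(\{T\}\cup\{x_j:j\in J,\ j\le\Gamma_1\}\big),\\
V&\le\max\big(\{T\}\cup\{x_j:j\in\N\setminus J,\ j\le\Gamma_1\}\big).
\end{split}
\end{equation}
\end{exmp}

\begin{thm}[Optimal moment conditions]\label{main}
Let $d\ge1$ and $c>0$, and let $\varphi,\psi:[0,\infty)\to[1,\infty)$ be nondecreasing. The following are equivalent.
\begin{enumerate}[\upshape(a)]
\item Every nondegenerate It\^o process in $\R^d$, on any filtered probability space, such that
\[
\E[e^{\varphi(U)}]<\infty,\qquad\E[e^{\psi(V)}]<\infty,\qquad\E[e^{cK}]<\infty
\]
has CFS.
\item Either $d=1$ and both $\varphi$ and $\psi$ are $c$-admissible, or $d\ge2$ and $\varphi\wedge\psi$ is $c$-admissible.
\end{enumerate}
\end{thm}

\begin{rem}
In particular, in any dimension, $Z$ has CFS if
\[
\E[e^{\lambda(U+V)}]<\infty\ \text{ for all }\lambda>0,\qquad\E[e^{cK}]<\infty\ \text{ for some }c>1/2.
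\]
To see this, take $e^{\varphi(x)}=e^{\psi(x)}=e+\sum_{n\ge1}e^{nx}/(n!\,\E[e^{n(U+V)}])$. This contains both \eqref{pak} and the result of \cite{HPR}. By Lemma \ref{perturb}, a tame process may be added to $Z$.
\end{rem}

\begin{rem}
The case $d\ge2$ differs from the scalar case in two ways. First, the two criteria in (b) are not the same. Let $z_0:=2$ and $z_{n+1}:=z_n^2$. Take $\varphi=z_{2n+1}$ on $[z_{2n},z_{2n+2})$ and $\psi=z_{2n+2}$ on $[z_{2n+1},z_{2n+3})$, with the value $1$ elsewhere. Both are $c$-admissible for $c>1/2$, but $(\varphi\wedge\psi)(x)\le x$ for large $x$.

Second, the exponent $2$ in the definition of $U$ cannot be lowered. With $J=\N$ in Example \ref{planar} we have $\|a^{-1}\|=1$, and $\int\|a\|^2$ has an exponential moment. Hence $\int\|a\|^p\|a^{-1}\|$ has all exponential moments for every $p\in(0,2)$, and yet CFS fails.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
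\emph{Step 1: Sufficiency.} Assume (b), and let $Z$ satisfy \eqref{moments}. Put $L:=\int_0^\cdot\theta_u\cdot\ud W_u$, so that $\langle L\rangle_T=K$, and let $\QQ$ be as in Lemma \ref{measure}. By Girsanov's theorem, under $\QQ$ the process $Z$ has the form \eqref{ito} with the same $k$ and with $h=0$. It suffices to prove CFS under $\QQ$, and we compute all rates under $\QQ$.

If $d=1$, Lemma \ref{measure} gives $r(U)=r(V)=\infty$. For $A:=\langle Z\rangle$ we have $A_t-A_s\le U$ and $1/(A_t-A_s)\le V/(t-s)^2$. By Lemma \ref{conditioning}, both rates in \eqref{rates} are infinite, and Theorem \ref{scalar} applies.

If $d\ge2$, then $\xi:=U\vee V$ satisfies $e^{(\varphi\wedge\psi)(\xi)}\le e^{\varphi(U)}+e^{\psi(V)}$. So $r(\xi)=\infty$ by Lemma \ref{measure}. Since $Z$ has no drift under $\QQ$, the corresponding process \eqref{gamma} satisfies $\int_s^t\gamma_u\,\ud u\le2\xi$. By Lemma \ref{conditioning}, Theorem \ref{multi} applies.

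\emph{Step 2: Necessity for $c\ne1/2$.} Assume that (b) fails. If $c<1/2$, Example \ref{bessel} contradicts (a). So let $c\ge1/2$. If $d=1$, let $\chi$ be one of $\varphi,\psi$ that is not $c$-admissible. If $d\ge2$, let $\chi:=\varphi\wedge\psi$. There is then $\lambda>0$ such that, for all $x\ge0$,
\begin{equation}\label{chi}
\chi(x)\le C+\lambda x\quad\text{if }c>1/2,\qquad\chi(x)\le C+e^{\lambda x}\quad\text{if }c=1/2.
\end{equation}
We claim that one of the examples provides a process $Z$ with $K=0$ and without full support, together with an $\F_T$-measurable $S\ge0$, such that
\begin{equation}\label{S}
\E[e^{\lambda S}]<\infty,\qquad\varphi(U)\vee\psi(V)\le C+\chi(S).
\end{equation}
If $d=1$ and $\chi=\varphi$, use Example \ref{large} with $S:=U$. If $d=1$ and $\chi=\psi$, use Example \ref{small} with $S:=V$. If $d\ge2$, use Example \ref{planar} with
\[
\delta:=T\wedge\frac1{300\lambda},\qquad J:=\{j\in\N:\varphi(x_j)\le\psi(x_j)\},\qquad S:=T+\delta(\Gamma_1+1).
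\]
Here $\varphi(x_j)=\chi(x_j)$ for $j\in J$, $\psi(x_j)=\chi(x_j)$ for $j\notin J$, and $x_j\le S$ for $j\le\Gamma_1$. So \eqref{S} follows from \eqref{Gam} and \eqref{UV}.

If $c>1/2$, then \eqref{chi} and \eqref{S} show that $Z$ satisfies \eqref{moments}. Hence (a) fails.

\emph{Step 3: Necessity for $c=1/2$.} We keep $Z$ and $S$ from Step 2 and change the measure. The variable $\xi:=e^{\lambda S}$ is integrable and the filtration is Brownian. So there is a progressive $\tilde\theta$ with $\tilde K:=\int_0^T|\tilde\theta_u|^2\,\ud u<\infty$ a.s.\ such that
\[
N_t:=\E[\xi]-\E[\xi\,|\,\F_t]=\int_0^t\tilde\theta_u\cdot\ud W_u.
\]
Since $N\le\E[\xi]$, the local martingale $\mathscr{E}(N)$ is bounded. Thus $\tilde\PP:=\mathscr{E}(N)_T\cdot\PP$ is a probability measure equivalent to $\PP$. The process $\tilde W:=W-\int_0^\cdot\tilde\theta_u\,\ud u$ is a $\tilde\PP$-Brownian motion, and
\[
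\ud Z_t=k_t\tilde\theta_t\,\ud t+k_t\,\ud\tilde W_t.
\]
As $k$ is square and invertible, $Z$ is under $\tilde\PP$ a nondegenerate It\^o process whose three functionals are $U$, $V$, and $\tilde K$. Moreover,
\[
\tilde\E\big[e^{\xi+\tilde K/2}\big]=\E\big[e^{\xi+N_T}\big]=e^{\E[\xi]}<\infty.
\]
By \eqref{chi} and \eqref{S}, $\varphi(U)\vee\psi(V)\le C+\xi$. So $Z$ satisfies \eqref{moments} under $\tilde\PP$. By the equivalence of the measures it still lacks full support, and (a) fails.
\end{proof}

\subsection{General integrators}

Theorem 3.18 of \cite{Pak} states that $\int k\,\ud X$ inherits CFS from $X$ if $k$ is independent of $X$, has finite variation, and is bounded away from zero. We show that the last condition can be weakened to \eqref{nonzero}, while finite variation can be weakened only slightly. All processes in this subsection are real.

\begin{thm}[General integrators]\label{general}
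\mbox{}
\begin{enumerate}[\upshape(a)]
\item Let $X$ have CFS, and let $k$ be an $\F_0$-measurable process with right-continuous paths of finite variation. Then the Riemann--Stieltjes integral $\int_0^\cdot k_u\,\ud X_u$ has CFS if and only if \eqref{nonzero} holds.
\item Let $k:[0,T]\to\R$ be a continuous function. Then $\int_0^\cdot k_u\,\ud X_u$ has CFS for every continuous semimartingale $X$ with CFS if and only if \eqref{nonzero} holds and, for every $t\in(0,T]$, there is $t'<t$ such that $k$ has finite variation on $[t',t]$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $Z:=\int_0^\cdot k_u\,\ud X_u$. In both parts, \eqref{nonzero} is necessary for the reason given in Corollary \ref{indep}.

\emph{Step 1: Sufficiency in (a).} Fix $s$, $f$, and $\eps$. Choose $s=t_0<\dots<t_N=T$ such that $f$ oscillates by less than $\eps$ on each $[t_i,t_{i+1}]$. Define an absolutely continuous, $\F_0$-measurable path $g$ by $g(s):=0$ and
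\[
g'(u):=\frac{f(t_{i+1})-f(t_i)}{\int_{t_i}^{t_{i+1}}k_v^2\,\ud v}\,k_u,\quad u\in(t_i,t_{i+1}).
\]
Then $\int_s^\cdot k\,\ud g$ agrees with $f$ at the points $t_i$ and is monotone between them. So it is within $\eps$ of $f$. Integration by parts, as in \cite{Pak}, gives
\[
\Big|Z_u-Z_s-\int_s^uk\,\ud g\Big|\le\big(\|k\|_\infty+\mathrm{TV}(k)\big)\sup_{v\in[s,T]}|X_v-X_s-g(v)|,
\]
where $\mathrm{TV}(k)$ is the total variation of $k$. Now apply \eqref{ball} to $X$, with the $\F_0$-measurable path $g$ and radius $\eps/(\|k\|_\infty+\mathrm{TV}(k))$.

\emph{Step 2: Sufficiency in (b).} Let $I$ be the set of $s\in[0,T)$ at which \eqref{ball} fails for $Z$ and some $f$, $\eps$. Suppose that $I\ne\varnothing$, and put $t:=\sup I$.

We first show that $t\notin I$, which is clear if $t=T$. Let $t<T$, and fix $f\in C_0([t,T])$, $\eps>0$, and a non-null $G\in\F_t$. By continuity,
\[
G\cap\Big\{\sup_{u\in[t,v]}|Z_u-Z_t-f(u)|<\eps\Big\}\in\F_v
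\]
is non-null for some $v\in(t,T)$. Since $v\notin I$, on a non-null subset of this event $Z-Z_t$ stays within $2\eps$ of $f$ until $T$. So $t\notin I$, and in particular $t>0$.

Choose $t'<t$ such that $k$ has finite variation on $[t',t]$. On this interval the It\^o integral is a Riemann--Stieltjes integral, so $Z$ has CFS on $[t',t]$ by (a). Concatenating tubes at $t$ shows that $I\cap[t',t]=\varnothing$. This contradicts the definition of $t$.

\emph{Step 3: Necessity in (b).} Suppose that $t\in(0,T]$ and that $k$ has infinite variation on $[t',t]$ for all $t'<t$. Since $k$ is continuous, its distributional derivative on $(t',t)$ is then not a finite measure. So we can choose recursively times $0=t_1<t_2<\cdots$ increasing to $t$ and smooth functions $g_n$ with compact support in $(t_n,t_{n+1})$ such that
\[
\|g_n\|_\infty\le1/n,\qquad\int k_u\,g_n'(u)\,\ud u=3.
\]
The function $g:=\sum_ng_n$ is continuous on $[0,T]$. Let $W$ be a Brownian motion and
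\[
\nu:=\min\Big\{n\ge1:\Big|\int_{t_n}^{t_{n+1}}k_u\,\ud W_u\Big|<1\Big\}.
\]
The integrals tend to zero, so $\nu<\infty$ a.s., and $t_{\nu+1}$ is a stopping time. The adapted process $H_u:=g(u\wedge t_{\nu+1})$ has smooth paths. It is tame, because its modulus of continuity is at most that of $g$. By Lemma \ref{perturb}, the semimartingale $X:=W+H$ has CFS. But $Z_{t_{\nu+1}}-Z_{t_\nu}>2$, so $\sup|Z|>1$ a.s. Hence $Z$ does not have CFS.
\end{proof}

\section{Applications}\label{applications}

\subsection{Sub-Gaussian coefficients}
Since Theorem \ref{multi} involves only short intervals, a single exponential moment is enough if it holds uniformly in time.

\begin{cor}\label{subg}
A nondegenerate It\^o process has CFS if $\sup_{t\in[0,T]}\E[e^{\delta\gamma_t}]<\infty$ for some $\delta>0$.
\end{cor}

\begin{proof}
Jensen's inequality gives $\E[\exp(\frac{\delta}{t-s}\int_s^t\gamma_u\,\ud u)]<\infty$. By Lemma \ref{conditioning}, $r_s(\int_s^t\gamma_u\,\ud u)\ge\delta/(t-s)$ a.s., so Theorem \ref{multi} applies.
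\end{proof}

In the scalar case, the hypothesis says that $k_t$, $1/k_t$, and $h_t/k_t$ are sub-Gaussian, uniformly in $t$.

\subsection{Stochastic volatility with arbitrary dependence}
Consider a price process given by
\[
\ud P_t=P_t\big(b(t,Y_t)\,\ud t+\sigma(t,Y_t)\,\ud W_t\big),\qquad P_0=1,
\]
where $Y$ is a continuous adapted Gaussian process in $\R^n$. Assume that $b$ and $\sigma>0$ are measurable and that
\[
\sigma(t,y)+\frac{1+|b(t,y)|}{\sigma(t,y)}\le C(1+|y|).
\]
For $\log P$ we have $k=\sigma$ and $\theta=b/\sigma-\sigma/2$, so $\gamma_t\le C(1+|Y_t|^2)$. The means and covariances of $Y$ are bounded, so Corollary \ref{subg} shows that $\log P$ has CFS.

Nothing is assumed here about the dependence between $Y$ and $W$. For example, we may take $b=0$, $\sigma(t,y)=\sqrt{1+|y|^2}$, and a Gaussian Volterra process $Y$ driven by $W$ itself. The price then has no noise independent of its volatility, and its integrated variance is unbounded, so the hypotheses of \cite{Pak,HPR} are not met.

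The linear bound on $1/\sigma$ cannot be replaced by a higher power. Take $Y=W$, $\sigma(y)=(1+y^2)^{-p/2}$ with $p>1$, and $b=\sigma^2/2$. By It\^o's formula,
\[
\log P_t=\int_0^{W_t}\sigma(y)\,\ud y-\frac12\int_0^t\sigma'(W_u)\,\ud u,
\]
which is bounded by a constant. Hence $\log P$ does not have CFS.

\end{document}
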